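\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\kH}{\mathfrak{H}}
\newcommand{\we}{\mathfrak{e}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Moments below two for PAM]{Moments of order below two for the parabolic Anderson model of Skorokhod type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the moments of every real order $p>1$ for the parabolic Anderson model of Skorokhod type. The Gaussian noise is fractional or constant in time, and may be rough in space. In the critical regime, which includes planar white noise, we prove that the $p$-th moment blows up at the time
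\[
t_0(p)=t_0(2)\,(p-1)^{-1/(2H_0-1)},
\]
where $H_0$ is the Hurst parameter in time. For $1<p<2$ this solves a problem posed by Chen, Deya, Ouyang and Tindel. We also find the exact power-law tail exponent of the solution at every time. In the subcritical regime, we extend the long-time moment formula of Chen and L\^e from $p\geq2$ to all $p>0$, and deduce the upper-tail large deviations of the logarithm of the solution at every positive level. The proofs use a positive Feynman-Kac approximation whose resolution, in the critical regime, depends on the path.
\end{abstract}

\maketitle

\section{Introduction}

The parabolic Anderson model (PAM) is a basic example of an intermittent random field, and its intermittency is usually measured through its moments. This paper is about the moments of order smaller than two. We consider
\begin{align}\label{pam}\tag{PAM}
\frac{\partial}{\partial t}u=\frac12\Delta u+u\diamond\dot W,\qquad u(0,\cdot)\equiv1,
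\end{align}
on $\bR_{\geq0}\times\bR^d$. Here $\diamond$ is the Wick product, so that the equation is of Skorokhod type, and $\dot W$ is a centred Gaussian noise with
\[
\bE\big[\dot W(s,x)\dot W(r,y)\big]=|s-r|^{-\alpha_0}\gamma(x-y),\qquad
\gamma(x)=\int_{\bR^d}e^{i\xi\cdot x}\nu(d\xi).
\]
We assume that $0\leq\alpha_0<1$ and that $\gamma$ is homogeneous of degree $-\alpha$. The regime $\alpha<2$ is called subcritical, and the regime $\alpha=2$ critical.

Moments of order $p\geq2$ are well understood. In the subcritical regime, Chen \cite{Ch17} found the exact long-time growth of the integer moments, and L\^e \cite{Le} extended the formula to real $p\geq2$ by hypercontractivity. Versions for rough noises and for fractional Laplacians are in \cite{HLN,Ch19,CHSS}. In the critical regime the second moment blows up in finite time; see \cite{Hu} for planar white noise. Chen, Deya, Ouyang and Tindel \cite{CDOT} identified the blow-up time $t_0(p)$ for $p\geq2$, and stated its characterisation for $p<2$ as an open problem. Quastel, Ram\'irez and Vir\'ag \cite{QRV} then showed that the planar equation has an integrable solution at all times. After the time $t_0(2)$, however, its integrability is precisely a question about $1<p<2$. Noise that is white in time leads to a different problem, which we do not treat; see \cite{DT,BCCK} for non-integer moments in that case.

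The two usual tools both fail below $p=2$. Hypercontractivity compares the $p$-th moment with a second moment at a different coupling, but for $p<2$ it gives only a lower bound. Alternatively, Minkowski's inequality in the Feynman-Kac representation gives
\begin{align}\label{eq_mink}
\|u(t,x)\|_p\leq\bE^B\exp\Big(\frac{p-1}{2}\int_0^t\!\!\int_0^t|s-r|^{-\alpha_0}\gamma(B_s-B_r)\,ds\,dr\Big),
\end{align}
where $B$ is a Brownian motion. When $\alpha+2\alpha_0<2$, the right-hand side can be estimated sharply by the results of \cite{CHSX}. When $\alpha+2\alpha_0\geq2$, which includes the whole critical regime, the double integral diverges. This leaves two questions:
\begin{itemize}
\item In the critical regime, when does the moment of order $p\in(1,2)$ blow up?
\item In the subcritical regime, does the formula of Chen and L\^e hold for $p\in(1,2)$?
\end{itemize}

We answer both. Our starting point is the approximation method of Xia and Zheng \cite{XZ}. They avoid the infinite Wick correction by driving the Feynman-Kac formula with a coarse-grained version of the same noise. The resulting approximation is positive, and its error can be measured chaos by chaos. They use cell averages and random walks, and their aim is a rate of convergence. We coarse-grain by a frequency cutoff, and use the two features of their method in a single inequality. Positivity allows us to treat the coarse noise path by path, as in \eqref{eq_mink}. The fine noise is treated in $L^2$. That second step is wasteful, but the fine noise is too weak for the waste to matter.

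In the critical regime no fixed resolution works, because the blow-up is caused by arbitrarily small scales. We therefore give each path its own resolution, namely the finest scale at which it is unusually concentrated.

\subsection{Positive approximation and main results}\label{ss_main}

Throughout the paper, $\alpha_0\in[0,1)$ and $\nu$ is a nonzero symmetric Radon measure on $\bR^d$. We assume that there are $\alpha\in(0,2]$ and $\alpha_*\in[0,\alpha]$ such that, for all $c>0$, Borel sets $A$ and $\eta\in\bR^d$,
\begin{align}\label{hyp}\tag{H}
\nu(cA)=c^\alpha\nu(A),\qquad
\nu\big(\{|\xi-\eta|\leq1\}\big)\leq C(1+|\eta|)^{\alpha_*},\qquad
2\alpha_0+\alpha+\alpha_*<4.
\end{align}

\begin{remark}
If $\gamma$ is a nonnegative function or measure, then $\int e^{-|\xi-\eta|^2}\nu(d\xi)$ is maximal at $\eta=0$. One may then take $\alpha_*=0$, and the last condition is automatic. This covers Riesz kernels, and spatial white noise for $d\leq2$.

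For a fractional Brownian sheet with Hurst parameters $H_0\in(\frac12,1]$ in time and $H_1,\dots,H_d\in(0,1)$ in space, we have $\nu(d\xi)=c\prod_i|\xi_i|^{1-2H_i}d\xi$ and
\[
\alpha_0=2-2H_0,\qquad \alpha=\sum_{i=1}^d(2-2H_i),\qquad \alpha_*=\sum_{i=1}^d(1-2H_i)_+ .
\]
In this case \eqref{hyp} is the range of parameters considered in \cite{Ch19,CDOT}.
\end{remark}

We view $W$ as an isonormal process on the Hilbert space $\kH$ obtained by completing the real test functions under
\[
\langle\phi,\psi\rangle=\int_0^\infty\!\!\int_0^\infty|s-r|^{-\alpha_0}\int_{\bR^d}\widehat\phi(s,\xi)\overline{\widehat\psi(r,\xi)}\,\nu(d\xi)\,ds\,dr ,
\]
where the hat is the Fourier transform in space. For $h\in\kH$, write
\[
\we(h)\coloneqq\exp\big(W(h)-\tfrac12\|h\|^2\big).
\]
Let $B$ be a Brownian motion independent of $W$. For $n\geq0$, let $\mu_n^{t,x}\in\kH$ have Fourier transform $\1_{[0,t]}(s)e^{-i\xi\cdot(x+B_{t-s})}\1_{\{|\xi|^2\leq n\}}$. This is the occupation measure of the path, seen at spatial resolution $n^{-1/2}$. The random variables
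\begin{align}\label{def_un}
u_n(t,x)\coloneqq\bE^B\big[\we(\mu_n^{t,x})\big]
\end{align}
form a positive martingale in $n$. We let $u(t,x)$ be its almost sure limit as $n\to\infty$.

The results involve one variational problem. Let $\cA$ be the set of real functions $g$ on $[0,1]\times\bR^d$ such that $s\mapsto g(s,\cdot)$ is a step function with values in $C_c^\infty(\bR^d)$, and $\int g(s,x)^2dx=1$ for each $s$. Put
\[
I(g)\coloneqq\frac12\int_0^1\!\!\int_{\bR^d}|\nabla_xg|^2dx\,ds,\qquad
K\coloneqq\sup_{g\in\cA}\frac{\|g^2\|^2}{I(g)^{\alpha/2}},\qquad
\cE(\theta)\coloneqq\sup_{g\in\cA}\Big\{\frac\theta2\|g^2\|^2-I(g)\Big\}.
\]
We will see that $0<K<\infty$. By density, the suprema do not change if $g(s,\cdot)$ is allowed to range over $H^1(\bR^d)$.

\begin{theorem}\label{thm_crit}
Assume \eqref{hyp} with $\alpha=2$. Then $u$ is the unique solution to \eqref{pam} in the sense of Subsection \ref{ss_pam}. For $p>1$, let
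\[
t_0(p)\coloneqq\Big(\frac{2}{(p-1)K}\Big)^{\frac1{1-\alpha_0}}.
\]
The following hold for every $x\in\bR^d$ and every $p>1$.
\begin{enumerate}
\item[1.] $\bE[u(t,x)^p]<\infty$ if $t<t_0(p)$, and $\bE[u(t,x)^p]=\infty$ if $t>t_0(p)$.
\item[2.] If the noise is time-independent $(\alpha_0=0)$, then $\bE[u(t,x)^p]=\infty$ also at $t=t_0(p)$.
\item[3.] For every $t>0$,
\[
\lim_{z\to\infty}\frac{\log\bP(u(t,x)>z)}{\log z}=-1-\frac{2}{K\,t^{1-\alpha_0}} .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm_sub}
Assume \eqref{hyp} with $\alpha<2$, and let $\chi\coloneqq(4-2\alpha_0-\alpha)/(2-\alpha)$. Then $u$ is the unique solution to \eqref{pam}, and for every $x\in\bR^d$ and every real $p>0$,
\[
\lim_{t\to\infty}t^{-\chi}\log\bE\big[u(t,x)^p\big]=\Lambda(p)\coloneqq p\,(p-1)_+^{\frac2{2-\alpha}}\,\cE(1).
\]
\end{theorem}

The main new assertions are the upper bounds for $1<p<2$ and the tail exponent. The lower bounds on moments can also be deduced from the known case $p=2$ by hypercontractivity. We prove them directly, because the same estimate is needed for the tail. Our proofs cover $p\geq2$ as well, and do not use the earlier moment asymptotics.

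\begin{corollary}\label{cor_planar}
Let $\dot W$ be time-independent white noise on $\bR^2$. Let $1/t_c$ be the best constant in the inequality $\|f\|_{L^4}^4\leq C\|\nabla f\|_{L^2}^2\|f\|_{L^2}^2$. Then, for $p>1$ and $t>0$,
\[
\bE[u(t,x)^p]<\infty\iff(p-1)t<t_c,
\]
and $\bP(u(t,x)>z)=z^{-1-t_c/t+o(1)}$ as $z\to\infty$.
\end{corollary}

\begin{proof}
Here $\|g^2\|=\|\int_0^1g(s,\cdot)^2ds\|_{L^2}\leq\int_0^1\|g(s,\cdot)\|_{L^4}^2ds\leq(2I(g)/t_c)^{1/2}$. Time-independent $g$ come arbitrarily close to equality. Hence $K=2/t_c$, and Theorem \ref{thm_crit} applies.
\end{proof}

Several ingredients have precedents. Splitting the covariance into a bounded part and a singular remainder is a standard step for integer moments \cite{Ch17,CDOT}. Lemma \ref{lmm_coarse} is a quantitative form of the upper bounds in \cite{CHSX}, and its proof uses a weak version of an inequality of Vitale \cite{Vi}. Discarding a small set of paths to recover a second moment is the method of \cite{QRV}. Here the discarded paths produce the blow-up, so we must keep them and estimate their contribution sharply.

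\subsection{Prospects for future work}

We do not decide whether the $p$-th moment is finite at $t=t_0(p)$ when $\alpha_0>0$. For $p<1$, Theorem \ref{thm_sub} says only that the moment decays more slowly than $e^{-ct^\chi}$ for every $c>0$, and it would be interesting to find the true rate. The conclusions on moments and tails extend at once to initial conditions that lie between two positive constants, since these change \eqref{def_un} by a bounded factor. We do not pursue the delta initial condition.

\subsection{Organisation of the paper}

Section \ref{sec_pre} collects the preliminaries. Section \ref{sec_sub} contains four estimates, valid in both regimes, and the proof of Theorem \ref{thm_sub}. Theorem \ref{thm_crit} is proved in Section \ref{sec_crit}. Section \ref{sec_ldp} translates Theorem \ref{thm_sub} into a large deviation statement.

\section{Preliminaries}\label{sec_pre}

\subsection{Notation}

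We write $\|\cdot\|$ for the norm of $\kH$, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $p'=p/(p-1)$. The process $B'$ is an independent copy of $B$, and $\bE_x$ is the expectation for a Brownian motion started at $x$. Constants $C$ may change from line to line. They may depend on the noise and on fixed parameters, but not on resolutions, on $T$, or on the summation index $k$.

Let $\Pi_n$ be the orthogonal projection of $\kH$ given by the multiplier $\1_{\{|\xi|^2\leq n\}}$. Let $\cF_n$ be the $\sigma$-field generated by $\{W(\Pi_nh)\colon h\in\kH\}$. Set
\[
\gamma_n(x)\coloneqq\int_{|\xi|^2\leq n}e^{i\xi\cdot x}\nu(d\xi)=n^{\alpha/2}\gamma_1(\sqrt n\,x).
\]
Let $\mu_n=\mu_n(B)\in\kH$ have Fourier transform $\1_{[0,1]}(s)e^{-i\xi\cdot B_s}\1_{\{|\xi|^2\leq n\}}$. For $0\leq m\leq n$, define
\begin{align*}
Q_{m,n}&\coloneqq\big\langle\mu_n(B)-\mu_m(B),\,\mu_n(B')-\mu_m(B')\big\rangle\\
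&=\int_0^1\!\!\int_0^1|s-r|^{-\alpha_0}(\gamma_n-\gamma_m)(B_s-B'_r)\,ds\,dr .
\end{align*}
Note that $\nu(\{0\})=0$ by homogeneity, so $\mu_0=0$.

For $g\in\cA$ and $T>0$, let $g_T(s,x)\coloneqq T^{d/4}g(s,\sqrt T x)$. Then $g_T\in\cA$, $I(g_T)=TI(g)$ and $\|g_T^2\|^2=T^{\alpha/2}\|g^2\|^2$. Consequently,
\begin{align}\label{eq_E}
\cE(\theta)=\sup_{y>0}\Big\{\frac{\theta K}{2}y^{\alpha/2}-y\Big\}\in[0,\infty],\qquad
\cE\big(\theta T^{1-\alpha/2}\big)=T\cE(\theta).
\end{align}
Also $K>0$, because $\nu$ charges every neighbourhood of the origin. If $\alpha=2$, then $\cE(\theta)=0$ for $\theta K\leq2$, and $\cE(\theta)=\infty$ otherwise.

\subsection{Wick exponentials}

We use the identities
\begin{align}\label{eq_wick}
\bE[\we(f)\we(h)]=e^{\langle f,h\rangle},\qquad
\|\we(h)\|_p=e^{\frac{p-1}2\|h\|^2},\qquad
\bE[\we(h)\,|\,\cF_n]=\we(\Pi_nh).
\end{align}
The last one gives the martingale property of \eqref{def_un}.

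For $\rho\in[0,1]$, let $\Gamma(\rho)$ be the operator that multiplies the $k$-th chaos by $\rho^k$, so that $\Gamma(\rho)\we(h)=\we(\rho h)$. It is a contraction on each $L^p$. By Nelson's hypercontractivity theorem, it is also a contraction from $L^2$ to $L^p$ if $p\geq2$ and $\rho^2(p-1)\leq1$. If $h$ ranges over a dense subspace of $\kH$, the variables $\we(h)$ span a dense subspace of the $W$-measurable elements of $L^p$, for every finite $p\geq1$. These facts can be found in \cite[Chapters 2--5]{Ja}.

Let $\kH_0$ be the dense subspace spanned by the elements $\Pi_n\phi$, with $\phi$ bounded, measurable and compactly supported. For $h\in\kH_0$, the function
\[
V_h(s,y)\coloneqq\int_0^\infty|s-r|^{-\alpha_0}\int_{\bR^d}e^{i\xi\cdot y}\,\widehat h(r,\xi)\,\nu(d\xi)\,dr
\]
is bounded and continuous, and $\langle h,\psi\rangle=\iint V_h\psi$ for bounded, compactly supported $\psi$.

\subsection{Results on \eqref{pam}}\label{ss_pam}

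Let $G_t$ be the heat kernel. If we multiply the mild form of \eqref{pam} by $\we(h)$ and use the duality that defines the Skorokhod integral, we obtain
\begin{align}\label{eq_weak}
\bE[v(t,x)\we(h)]=1+\int_0^t\!\!\int_{\bR^d}G_{t-s}(x-y)V_h(s,y)\,\bE[v(s,y)\we(h)]\,dy\,ds .
\end{align}
We call a $W$-measurable random field $v$ a \emph{solution} if \eqref{eq_weak} holds for all $h\in\kH_0$, and for each $T$ there is $p>1$ with $\sup_{t\leq T,x}\|v(t,x)\|_p<\infty$. Gronwall's lemma determines the left-hand side of \eqref{eq_weak}. By the density statement above, there is therefore at most one solution. For the same reason, it agrees with the usual square integrable Skorokhod solution on any time interval where that exists.

Put $a\coloneqq2-\alpha_0-\alpha/2>0$, and for $\theta>0$ let
\[
Z_n(\theta)\coloneqq\bE^B\big[\we(\sqrt\theta\mu_n)\big],\qquad
Z(\theta)\coloneqq\lim_{n\to\infty}Z_n(\theta),\qquad
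N_p(\theta)\coloneqq\sup_n\|Z_n(\theta)\|_p .
\]
Time reversal, translation and Brownian scaling show that $(u_n(t,x))_n$ has the same law as $(Z_{nt}(t^a))_n$. Hence $u(t,x)$ has the law of $Z(t^a)$. By \eqref{eq_wick}, if $f\in\kH_0$ and $\Pi_nf=f$, then
\begin{align}\label{eq_S}
\bE\big[Z_n(\theta)\we(f)\big]=\bE^B\exp\Big(\sqrt\theta\int_0^1V_f(s,B_s)\,ds\Big).
\end{align}

\begin{proposition}\label{prop_sol}
Suppose that for each $\theta>0$ there is $p>1$ with $N_p(\theta)<\infty$. Then $u$ is the unique solution to \eqref{pam}, identity \eqref{eq_S} holds with $Z$ in place of $Z_n$, and $\|u(t,x)\|_p=N_p(t^a)\in[1,\infty]$ for every $p>1$.
\end{proposition}

\begin{proof}
The martingale is uniformly integrable, so $Z_n=\bE[Z|\cF_n]$. This gives the last two assertions, by conditioning and by the inequalities of Fatou and Jensen. Since $Z_n(\rho^2\theta)=\Gamma(\rho)Z_n(\theta)$, the function $N_p$ is nondecreasing. This gives the bound that is locally uniform in time. Finally, for $h\in\kH_0$,
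\[
\bE[u(t,x)\we(h)]=\bE^B\exp\Big(\int_0^tV_h(s,x+B_{t-s})\,ds\Big),
\]
which satisfies \eqref{eq_weak} by the classical Feynman-Kac formula.
\end{proof}

\subsection{Technical lemmas}

\begin{lemma}[Hardy-Littlewood-Sobolev inequality, cf.\ \cite{MMV}]\label{lmm_hls}
Let $q\coloneqq2/(2-\alpha_0)\in[1,2)$. For every $k\geq1$ and every $F\geq0$ on $[0,1]^k$,
\[
\int_{[0,1]^{2k}}\prod_{i=1}^k|s_i-r_i|^{-\alpha_0}F(\mathbf s)F(\mathbf r)\,d\mathbf s\,d\mathbf r\leq C^k\|F\|_{L^q([0,1]^k)}^2 .
\]
\end{lemma}

The cited result is the case $k=1$. The general case follows by iterating it with Minkowski's inequality, and the case $\alpha_0=0$ is trivial.

\begin{lemma}[Gaussian concentration, cf.\ {\cite[Section 7.1]{Led}}]\label{lmm_tis}
If $(Y_g)$ is a bounded, separable, centred Gaussian process with variances at most $v$, then
\[
\bE\exp\Big(\sup_gY_g\Big)\leq\exp\Big(\bE\sup_gY_g+\frac v2\Big).
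\]
\end{lemma}

For an open ball $D$, let $\tau_D$ be the exit time from $D$, and let $\cA_D$ be the set of $g\in\cA$ supported in $[0,1]\times D$. For a continuous function $V$ on $[0,1]\times\bR^d$, put
\[
\lambda_D(V)\coloneqq\sup_{g\in\cA_D}\Big\{\iint Vg^2-I(g)\Big\}.
\]
The next lemma is classical, and we recall its proof.

\begin{lemma}\label{lmm_fk}
For $T>0$ and nonnegative $\varphi\in L^2(D)$,
\begin{align}\label{eq_fk-up}
\int_D\varphi(x)\,\bE_x\Big[e^{\int_0^TV(s/T,B_s)ds};\tau_D>T\Big]dx\leq\|\varphi\|_{L^2}|D|^{1/2}e^{T\lambda_D(V)}.
\end{align}
If $V$ is also bounded, then
\begin{align}\label{eq_fk-low}
\liminf_{T\to\infty}\frac1T\log\bE_0\Big[e^{\int_0^TV(s/T,B_s)ds}\Big]\geq\lambda_D(V).
\end{align}
\end{lemma}

\begin{proof}
By uniform continuity on $[0,1]\times\overline D$, we may assume that on $D$ the function $V(s,\cdot)$ equals $V_i$ for $s$ in the $i$-th of finitely many intervals, of lengths $\ell_i$. Then $\lambda_D(V)=\sum_i\ell_i\lambda_i$, where $\lambda_i$ is the principal Dirichlet eigenvalue of $\frac12\Delta+V_i$ in $D$. On the $i$-th interval, the killed semigroup has norm $e^{T\ell_i\lambda_i}$ on $L^2(D)$. This proves \eqref{eq_fk-up}.

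Let $D'$ be the closed concentric ball of half the radius, and let $\phi_i>0$ be the principal eigenfunction. We have $\bE_x[e^{\int_0^SV_i(B_s)ds}\phi_i(B_S);\tau_D>S]=e^{S\lambda_i}\phi_i(x)$. Hence
\[
\bE_x\big[e^{\int_0^SV_i(B_s)ds};\tau_D>S\big]\geq c\,e^{S\lambda_i},\qquad x\in D',
\]
with $c>0$ independent of $S$. We use the first unit of time of each interval to move from $D\cup\{0\}$ to $D'$, which costs a constant factor. The Markov property then gives \eqref{eq_fk-low}.
\end{proof}

\section{\eqref{pam} in the subcritical regime}\label{sec_sub}

\subsection{Proof of Theorem \ref{thm_sub}}

Both main theorems rest on Lemmas \ref{lmm_split}--\ref{lmm_low}. They hold for every $\alpha\in(0,2]$, and their proofs are given in Subsection \ref{ss_proofs}. The first one separates the coarse noise from the fine noise.

\begin{lemma}\label{lmm_split}
Let $1<\beta\leq p$, $\bar p\coloneqq\max\{p-1,1\}$, $\theta>0$ and $0\leq m\leq n$. For every measurable set of paths $A$,
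\begin{align*}
\Big\|\bE^B\big[\1_A(B)\,\we(\sqrt\theta\mu_n)\big]\Big\|_p\leq{}&
\Big(\bE\Big[\1_A(B)\,e^{\frac12\beta(p-1)\theta\|\mu_m\|^2}\Big]\Big)^{\frac1\beta}\\
&\times\Big(\bE\Big[\1_A(B)\1_A(B')\,e^{\beta'\bar p\,\theta Q_{m,n}}\Big]\Big)^{\frac1{2\beta'}}.
\end{align*}
\end{lemma}

\begin{lemma}\label{lmm_coarse}
Let $\zeta_0\coloneqq(3+\alpha_0)/4<1$. For every $c>0$ there is $C$ such that, for all $n\geq2$,
\[
\log\bE\exp\Big(\frac c2\,n^{1-\alpha/2}\|\mu_n\|^2\Big)\leq n\,\cE(c)+Cn^{\zeta_0}.
\]
\end{lemma}

\begin{lemma}\label{lmm_fine}
Let $\kappa\coloneqq(4-2\alpha_0-\alpha-\alpha_*)/4>0$. For all $k\geq1$ and $0\leq m<n$,
\[
\|Q_{m,n}\|_k\leq Ck^{\alpha/2}\min\big\{1,(k/m)^\kappa\big\},
\]
where the minimum is $1$ if $m=0$.
\end{lemma}

\begin{lemma}\label{lmm_low}
Let $g\in\cA$ and $b,\theta,m>0$, and put $h\coloneqq\Pi_mg^2$ and $\theta_T\coloneqq\theta T^{1-\alpha/2}$. The elements $f_T\coloneqq b\sqrt{\theta_T}\,\Pi_{mT}g_T^2$ of $\kH_0$ satisfy $\|f_T\|^2=b^2\theta T\|h\|^2$ and
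\begin{align}\label{eq_low1}
\liminf_{T\to\infty}\frac1T\log\bE\big[Z_{mT}(\theta_T)\we(f_T)\big]\geq b\theta\|h\|^2-I(g).
\end{align}
Moreover, for every $p>1$,
\begin{align}\label{eq_low2}
\liminf_{T\to\infty}\frac1T\log N_p(\theta_T)\geq\cE\big((p-1)\theta\big).
\end{align}
\end{lemma}

We will apply Lemma \ref{lmm_fine} through the bound
\begin{align}\label{eq_series}
\bE e^{\lambda|X|}\leq1+\sum_{k=1}^\infty\Big(\frac{e\lambda\|X\|_k}{k}\Big)^k,
\end{align}
which follows from $k!\geq(k/e)^k$. We also use that $(y/k)^k\leq e^y$ for $y,k>0$.

\begin{corollary}\label{cor_K}
For every $\alpha\in(0,2]$, we have $K<\infty$.
\end{corollary}

\begin{proof}
By \eqref{eq_wick}, $N_2(\theta)^2=\sup_n\bE e^{\theta Q_{0,n}}$. Apply \eqref{eq_series} and Lemma \ref{lmm_fine} with $m=0$. If $\alpha=2$, the series converges for small $\theta$, so \eqref{eq_low2} gives $\cE(\theta)=0$ for such $\theta$. If $\alpha<2$ and $\theta=T^{1-\alpha/2}$ with $T\geq1$, the $k$-th term is at most $(CT/k)^{(1-\alpha/2)k}$, and the sum is at most $e^{CT}$. Then \eqref{eq_low2} gives $\cE(1)<\infty$. In both cases we conclude by \eqref{eq_E}.
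\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sub}]
Let $\alpha<2$, $p>1$ and $\beta\in(1,p]$. We apply Lemma \ref{lmm_split} with $A$ the set of all paths. First take $m=1$. Then $\|\mu_1\|$ is bounded, and the second factor is bounded uniformly in $n$ by \eqref{eq_series} and Lemma \ref{lmm_fine}. So $N_p(\theta)<\infty$ for all $\theta$, and Proposition \ref{prop_sol} applies.

Now put $T=t^\chi$, so that $\theta=t^a=T^{1-\alpha/2}$. Fix $R\geq1$ and take $m=RT$. By Lemma \ref{lmm_coarse} with $c=\beta(p-1)R^{\alpha/2-1}$, and by \eqref{eq_E},
\begin{align}\label{eq_sub1}
\log\bE e^{\frac12\beta(p-1)\theta\|\mu_m\|^2}\leq T\cE\big(\beta(p-1)\big)+o(T).
\end{align}
For the second factor, take $\lambda=\beta'\bar p\,\theta$ and $X=Q_{m,n}$ in \eqref{eq_series}. By Lemma \ref{lmm_fine}, the $k$-th term is at most
\[
\Big(C(T/k)^{1-\alpha/2}\min\big\{1,(k/(RT))^\kappa\big\}\Big)^k ,
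\]
with $C$ independent of $R$. There is $C_1$, also independent of $R$, such that this is at most $2^{-k}$ for $k\geq C_1T$. For $k<C_1T$ it is at most $(\epsilon_RT/k)^{(1-\alpha/2)k}\leq e^{\epsilon_RT}$, where $\epsilon_R^{1-\alpha/2}\coloneqq C(C_1/R)^\kappa$. Hence
\begin{align}\label{eq_sub2}
\sup_{n\geq m}\bE e^{\beta'\bar p\,\theta Q_{m,n}}\leq2+C_1Te^{\epsilon_RT}.
\end{align}
Since $\|Z_n(\theta)\|_p$ is nondecreasing in $n$, Lemma \ref{lmm_split}, \eqref{eq_sub1} and \eqref{eq_sub2} give
\[
\limsup_{t\to\infty}\frac1T\log\|u(t,x)\|_p\leq\frac1\beta\,\cE\big(\beta(p-1)\big)+\frac{\epsilon_R}{2\beta'}.
\]
We let $R\to\infty$ and then $\beta\downarrow1$. By \eqref{eq_E}, $\cE(\theta)=\theta^{2/(2-\alpha)}\cE(1)$, so the right-hand side tends to $\cE(p-1)=\Lambda(p)/p$. The matching lower bound is \eqref{eq_low2}. This proves the theorem for $p>1$.

For $0<p\leq1$, let $\Lambda_t(p)\coloneqq T^{-1}\log\bE[u(t,x)^p]$. We have $\Lambda_t(1)=0$, and $\Lambda_t(p)\leq0$ by Jensen's inequality. Convexity gives
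\[
\Lambda_t(p)\geq-(1-p)\frac{\Lambda_t(p_1)}{p_1-1}\qquad\text{for all }p_1>1 .
\]
We let $t\to\infty$ and then $p_1\downarrow1$. Since $2/(2-\alpha)>1$, the right-hand side tends to $0$.
\end{proof}

\subsection{Proof of Lemmas \ref{lmm_split}--\ref{lmm_low}}\label{ss_proofs}

\begin{proof}[Proof of Lemma \ref{lmm_split}]
Let $F(B)\coloneqq\1_A(B)\,\we(\sqrt\theta\mu_m)$. By orthogonality, the random variable to be estimated is
\[
U=\bE^B\big[F(B)\,\we\big(\sqrt\theta(\mu_n-\mu_m)\big)\big].
\]
For each path, the first factor is $\cF_m$-measurable and the second is independent of $\cF_m$. Condition on $\cF_m$. If $p\leq2$, we bound the conditional $L^p$ norm by the conditional $L^2$ norm. If $p>2$, we use hypercontractivity in the remaining noise. In both cases, \eqref{eq_wick} and H\"older's inequality give
\begin{align*}
\bE[U^p|\cF_m]^{2/p}&\leq\bE^{B,B'}\big[F(B)F(B')e^{\bar p\,\theta Q_{m,n}}\big]\\
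&\leq\big(\bE^B[F(B)^\beta]\big)^{2/\beta}\Big(\bE\big[\1_A(B)\1_A(B')e^{\beta'\bar p\,\theta Q_{m,n}}\big]\Big)^{1/\beta'}.
\end{align*}
The last factor is deterministic. Since $p/\beta\geq1$, Minkowski's inequality with respect to $W$ yields
\[
\big\|\big(\bE^B[F(B)^\beta]\big)^{1/\beta}\big\|_p^\beta
=\big\|\bE^B[F(B)^\beta]\big\|_{p/\beta}
\leq\bE^B\big[\|F(B)\|_p^\beta\big].
\]
Finally, $\|F(B)\|_p=\1_A(B)e^{\frac12(p-1)\theta\|\mu_m\|^2}$ by \eqref{eq_wick}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_coarse}]
By Brownian scaling, the exponent has the same law as
\begin{align}\label{eq_exponent}
\frac{cn}2\int_0^1\!\!\int_0^1|s-r|^{-\alpha_0}\gamma_1(B_{ns}-B_{nr})\,ds\,dr .
\end{align}

\smallskip\noindent\textbf{Smoothing in time.}
If $\alpha_0>0$, write $|s|^{-\alpha_0}=c_0\int_0^\infty e^{-ys^2}y^{\alpha_0/2-1}dy$, and let $\omega_n(s)$ be the contribution of $y\leq n^2$. If $\alpha_0=0$, let $\omega_n\equiv1$. Both $\omega_n$ and the remainder $|s|^{-\alpha_0}-\omega_n(s)$ are nonnegative and positive definite. Moreover, $\omega_n$ is smooth, $\omega_n(0)\leq Cn^{\alpha_0}$, and the remainder has $L^1(\bR)$ norm at most $Cn^{\alpha_0-1}$. Since $|\gamma_1|\leq\gamma_1(0)$, replacing $|s-r|^{-\alpha_0}$ by $\omega_n(s-r)$ changes \eqref{eq_exponent} by at most $Cn^{\alpha_0}$. Call the new exponent $X$, and note that $X\leq Cn$.

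\smallskip\noindent\textbf{Linearisation.}
The functional $X$ is invariant under translations of the path. We may therefore start $B$ from the uniform density $\varphi$ on the unit ball. Let $D$ be the centred ball of radius $n^2$. Then
\[
\bE[e^X;\tau_D\leq n]\leq Ce^{Cn-n^3/C}\leq C .
\]
Let $Y$ be a continuous centred Gaussian field, independent of $B$, with covariance $\omega_n(s-r)\gamma_1(x-y)$. Then
\[
e^X=\bE^Y\exp\Big(\sqrt{c/n}\int_0^nY(s/n,B_s)\,ds\Big).
\]
Put $Y_g\coloneqq\sqrt{cn}\iint Yg^2$. By \eqref{eq_fk-up} with $T=n$ and $V=\sqrt{c/n}\,Y$,
\begin{align}\label{eq_lin}
\bE[e^X;\tau_D>n]\leq Cn^d\,\bE\exp\Big(\sup_{g\in\cA_D}\{Y_g-nI(g)\}\Big).
\end{align}

\smallskip\noindent\textbf{The Gaussian supremum.}
Since the remainder is positive definite, $\mathrm{Var}(Y_g)\leq cn\|g^2\|^2$. Since $|\gamma_1|\leq\gamma_1(0)$ and $\int g^2dx=1$, we also have $\mathrm{Var}(Y_g)\leq Cn$. For fixed $s$, the field $Y(s,\cdot)$ is $\omega_n(0)^{1/2}$ times a smooth stationary Gaussian field whose law does not depend on $n$. Covering $D$ by $Cn^{2d}$ unit balls, we get
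\[
w\coloneqq\bE\sup_{g\in\cA_D}|Y_g|\leq\sqrt{cn}\int_0^1\bE\sup_{x\in D}|Y(s,x)|\,ds\leq Cn^{\frac{1+\alpha_0}2}\sqrt{\log n}.
\]
Divide $\cA_D$ into at most $Cn$ classes, according to the integer $j$ for which $j-1\leq\mathrm{Var}(Y_g)<j$. For $g$ in the $j$-th class,
\[
\frac j2-nI(g)\leq\frac12+n\Big(\frac c2\|g^2\|^2-I(g)\Big)\leq\frac12+n\cE(c).
\]
We apply Lemma \ref{lmm_tis} to each class and sum over the classes. The expectation on the right of \eqref{eq_lin} is then at most $Cn\exp(w+n\cE(c))$. The lemma follows, because $\cE(c)\geq0$ and $\alpha_0<\frac{1+\alpha_0}2<\zeta_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_fine}]
It suffices to show, for $0<m<n\leq4m$, that
\begin{align}\label{eq_shell}
\|Q_{m,n}\|_k\leq Ck^{\alpha/2}\min\big\{(k/m)^\kappa,(m/k)^{\alpha/2}\big\}.
\end{align}
Indeed, a general $Q_{m,n}$ is a sum over such shells, and the bounds form two geometric series.

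Let $S\coloneqq\{m<|\xi|^2\leq n\}$. We have $|Q_{m,n}|\leq C\nu(S)\leq Cm^{\alpha/2}$, which proves \eqref{eq_shell} for $k\geq m/3$. After rounding $k$ up, it remains to prove the first bound for even integers $k\leq m$.

Let $\Phi(\mathbf s,\boldsymbol\xi)\coloneqq\bE\exp(i\sum_{l=1}^k\xi_l\cdot B_{s_l})>0$. Then
\[
\bE Q_{m,n}^k=\int_{S^k}\int_{[0,1]^{2k}}\prod_{l=1}^k|s_l-r_l|^{-\alpha_0}\,\Phi(\mathbf s,\boldsymbol\xi)\Phi(\mathbf r,\boldsymbol\xi)\,d\mathbf s\,d\mathbf r\,\nu^{\otimes k}(d\boldsymbol\xi).
\]
The function $\Psi(\mathbf s)\coloneqq\int_{S^k}\Phi(\mathbf s,\boldsymbol\xi)^2\nu^{\otimes k}(d\boldsymbol\xi)$ is symmetric. By Lemma \ref{lmm_hls} and Minkowski's inequality, which applies because $q\leq2$,
\begin{align}\label{eq_psi}
\bE Q_{m,n}^k\leq C^k\Big(k!\int_{0<s_1<\dots<s_k<1}\Psi(\mathbf s)^{q/2}d\mathbf s\Big)^{2/q}.
\end{align}

For ordered times, put $w_l\coloneqq s_l-s_{l-1}$ with $s_0=0$, and $\eta_l\coloneqq\xi_l+\dots+\xi_k$. Then $\Phi^2=\prod_le^{-w_l|\eta_l|^2}$. Let $L\coloneqq\{l\colon|\eta_l|^2\leq m/4\}$. Since $|\eta_l-\eta_{l+1}|^2>m$, the set $L$ contains no two consecutive indices. Hence $|L|\leq k/2$.

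We split the integral that defines $\Psi$ according to $L$, and integrate in the order $\xi_1,\xi_2,\dots,\xi_k$. An index $l\notin L$ contributes at most
\[
F_0(w_l)\coloneqq Cm^{\alpha/2}e^{-mw_l/4}.
\]
By \eqref{hyp}, every ball $D$ of radius $\rho$ satisfies $\nu(S\cap D)\leq Cm^{\alpha_*/2}\rho^{\alpha-\alpha_*}$. For $\rho\leq\sqrt m$ this follows from the second condition after scaling, and for $\rho>\sqrt m$ from $\nu(S)\leq Cm^{\alpha/2}$. So an index $l\in L$ contributes at most
\[
\sup_\eta\int_Se^{-w_l|\xi+\eta|^2}\nu(d\xi)\leq F_1(w_l)\coloneqq Cm^{\alpha_*/2}w_l^{-(\alpha-\alpha_*)/2}.
\]
Recall that $2/q=2-\alpha_0$ and $a=2-\alpha_0-\alpha/2$. Since $(\alpha-\alpha_*)q/4<1$,
\begin{align*}
\Big(\int_0^\infty e^{-kw}F_0(w)^{q/2}dw\Big)^{2/q}&\leq Ck^{-a}(k/m)^{a},\\
\Big(\int_0^\infty e^{-kw}F_1(w)^{q/2}dw\Big)^{2/q}&\leq Ck^{-a}(k/m)^{-\alpha_*/2}.
\end{align*}
In \eqref{eq_psi}, we bound the indicator of $\{\sum_lw_l<1\}$ by $e^k\prod_le^{-kw_l}$. There are at most $2^k$ choices of $L$. Using $k\leq m$ and $|L|\leq k/2$, we obtain
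\[
\bE Q_{m,n}^k\leq C^kk^{(2-\alpha_0)k}\,k^{-ak}\,(k/m)^{(a-\alpha_*/2)k/2}=C^kk^{\alpha k/2}(k/m)^{\kappa k}.
\]
This proves \eqref{eq_shell}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_low}]
Let $h_T\coloneqq\Pi_{mT}g_T^2$. By homogeneity, $\|h_T\|^2=T^{\alpha/2}\|h\|^2$ and $V_{h_T}(s,x)=T^{\alpha/2}V_h(s,\sqrt Tx)$. This gives the norm of $f_T$. By \eqref{eq_S} and Brownian scaling,
\[
\bE\big[Z_{mT}(\theta_T)\we(f_T)\big]=\bE_0\exp\Big(b\theta\int_0^TV_h(s/T,B_s)\,ds\Big).
\]
Since $\iint V_hg^2=\langle h,g^2\rangle=\|h\|^2$, inequality \eqref{eq_low1} follows from \eqref{eq_fk-low}, applied with a ball $D$ such that $g\in\cA_D$.

Now take $b=p-1$. By H\"older's inequality and \eqref{eq_wick},
\[
\bE\big[Z_{mT}(\theta_T)\we(f_T)\big]\leq N_p(\theta_T)\|\we(f_T)\|_{p'}=N_p(\theta_T)\,e^{\frac12(p-1)\theta T\|h\|^2}.
\]
So the left-hand side of \eqref{eq_low2} is at least $\frac12(p-1)\theta\|h\|^2-I(g)$. We let $m\to\infty$ and take the supremum over $g$.
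\end{proof}

\section{\eqref{pam} in the critical regime}\label{sec_crit}

In this section $\alpha=2$. Thus $a=1-\alpha_0$, and $\theta_T=\theta$ in Lemma \ref{lmm_low}. For $\theta=t^{1-\alpha_0}$, the condition $t<t_0(p)$ reads $(p-1)\theta K<2$.

\subsection{Proof of Theorem \ref{thm_crit}}

The theorem follows from three lemmas, proved in Subsection \ref{ss_proofs-crit}. The first is the central one, and its proof does not use the other two.

\begin{lemma}\label{lmm_crit-up}
If $p>1$ and $(p-1)\theta K<2$, then $N_p(\theta)<\infty$.
\end{lemma}

Since $K<\infty$, this verifies the hypothesis of Proposition \ref{prop_sol}, which we use freely from now on.

\begin{lemma}\label{lmm_end}
If $\alpha_0=0$, $p>1$ and $(p-1)\theta K=2$, then $Z(\theta)\notin L^p$.
\end{lemma}

\begin{lemma}\label{lmm_tail}
Let $\theta>0$ and $p_*\coloneqq1+2/(\theta K)$. Then
\[
\liminf_{z\to\infty}\frac{\log\bP(Z(\theta)>z)}{\log z}\geq-p_* .
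\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_crit}]
Let $\theta=t^{1-\alpha_0}$. By Proposition \ref{prop_sol}, $u$ is the unique solution and $\|u(t,x)\|_p=N_p(\theta)$. This is finite for $t<t_0(p)$ by Lemma \ref{lmm_crit-up}. For $t>t_0(p)$ we have $\cE((p-1)\theta)=\infty$, so \eqref{eq_low2} forces $N_p(\theta)=\infty$. This proves part 1. Part 2 is Lemma \ref{lmm_end}. In part 3, the upper bound follows from Markov's inequality with any $p<p_*$, and the lower bound is Lemma \ref{lmm_tail}.
\end{proof}

\subsection{Proof of Lemmas \ref{lmm_crit-up}--\ref{lmm_tail}}\label{ss_proofs-crit}

\begin{proof}[Proof of Lemma \ref{lmm_crit-up}]
Choose $\beta\in(1,p]$ and $c$ with $\beta(p-1)\theta<c<2/K$. Fix $\zeta\in(\zeta_0,1)$, and let $n_j\coloneqq4^j$. Call an index $j\geq1$ \emph{bad} for a path if $\|\mu_{n_j}\|^2>n_j^\zeta$.

Fix $J\geq1$. For $1\leq j\leq J$, let $A_j$ be the set of paths whose largest bad index in $\{1,\dots,J\}$ is $j$. Let $A_0$ be the set of paths with no bad index in $\{1,\dots,J\}$. These sets partition the path space, so
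\begin{align}\label{eq_sum}
\|Z_{n_J}(\theta)\|_p\leq\sum_{j=0}^J\Big\|\bE^B\big[\1_{A_j}\,\we(\sqrt\theta\mu_{n_J})\big]\Big\|_p .
\end{align}
We estimate the $j$-th term by Lemma \ref{lmm_split} at the resolution $m=n_j$.

\smallskip\noindent\textbf{The coarse factor.}
For $j=0$ it is bounded, because $\|\mu_1\|\leq C$. Let $j\geq1$, and put $\delta\coloneqq\frac12(c-\beta(p-1)\theta)>0$. On $A_j$ the index $j$ is bad. Since $\cE(c)=0$, Lemma \ref{lmm_coarse} gives
\begin{align}\label{eq_coarse-j}
\bE\Big[\1_{A_j}e^{\frac12\beta(p-1)\theta\|\mu_{n_j}\|^2}\Big]
\leq e^{-\delta n_j^\zeta}\,\bE e^{\frac c2\|\mu_{n_j}\|^2}
\leq\exp\big(-\delta n_j^\zeta+Cn_j^{\zeta_0}\big).
\end{align}

\smallskip\noindent\textbf{The fine factor.}
Suppose that $B,B'\in A_j$ and $j<i\leq J$. The index $i$ is bad for neither path, and $\|\mu_{n_i}-\mu_{n_{i-1}}\|\leq\|\mu_{n_i}\|$ by orthogonality. The Cauchy-Schwarz inequality then gives $|Q_{n_{i-1},n_i}|\leq n_i^\zeta$. Hence, on $A_j\times A_j$,
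\[
|Q_{n_j,n_J}|\leq X\coloneqq\sum_{i=1}^\infty\min\big\{|Q_{n_{i-1},n_i}|,\,n_i^\zeta\big\}.
\]
The random variable $X$ depends on neither $j$ nor $J$. We apply Lemma \ref{lmm_fine} and split the sum at $n_i=k^{(1+\kappa)/(\zeta+\kappa)}$, to find
\[
\|X\|_k\leq C\sum_{i=1}^\infty\min\big\{k^{1+\kappa}n_i^{-\kappa},\,n_i^\zeta\big\}\leq Ck^{\frac{\zeta+\zeta\kappa}{\zeta+\kappa}}.
\]
The last exponent is smaller than $1$. By \eqref{eq_series}, $X$ has exponential moments of all orders. The fine factor is therefore bounded uniformly in $j$ and $J$.

\smallskip
Combining this with \eqref{eq_sum} and \eqref{eq_coarse-j}, we get
\[
\|Z_{n_J}(\theta)\|_p\leq C+C\sum_{j=1}^\infty\exp\Big(\frac{-\delta n_j^\zeta+Cn_j^{\zeta_0}}\beta\Big).
\]
The series converges because $\zeta>\zeta_0$. The bound is uniform in $J$, and $\|Z_n(\theta)\|_p$ is nondecreasing in $n$. This completes the proof.
\end{proof}

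\begin{proof}[Proof of Lemma \ref{lmm_end}]
Write $Z=Z(\theta)$. For $T\geq1$, the definition of $K$ and dilation provide $g\in\cA$ and $m>0$ such that $I(g)=T$ and $h\coloneqq\Pi_mg^2$ satisfies
\[
KT-1\leq\|h\|^2\leq KT .
\]
Let $f\coloneqq(p-1)\sqrt\theta\,h$. Since $\alpha_0=0$, the bounded potential $V\coloneqq\sqrt\theta\,V_f=\frac2KV_h$ does not depend on time. Let $\lambda$ be the supremum of the spectrum of $\frac12\Delta+V$ on $L^2(\bR^d)$. Testing with $g(s,\cdot)$ and averaging over $s$, we obtain
\[
\lambda\geq\frac2K\|h\|^2-I(g)\geq T-\frac2K .
\]
The operator $e^{\frac12\Delta+V}$ has a positive symmetric kernel. By Schur's test, its $L^2$ norm $e^\lambda$ is at most $\sup_x\bE_x\exp(\int_0^1V(B_s)ds)$. After a translation of $f$ in space, \eqref{eq_S} therefore gives
\[
\bE[Z\we(f)]\geq\tfrac12e^{T-2/K}.
\]
On the other hand, $\|\we(f)\|_{p'}=e^{\|h\|^2/K}\in[e^{T-1/K},e^T]$. The positive random variables $F_T\coloneqq\we(f)/\|\we(f)\|_{p'}$ thus satisfy
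\[
\|F_T\|_{p'}=1,\qquad\bE[ZF_T]\geq\tfrac12e^{-2/K},\qquad\lim_{T\to\infty}\bE F_T=0 .
\]
For every $M$, we have $\bE[ZF_T]\leq M\,\bE F_T+\|Z\1_{\{Z>M\}}\|_p$. If $Z\in L^p$, letting $T\to\infty$ and then $M\to\infty$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm_tail}]
Write $Z=Z(\theta)$, and recall that $Z\in L^{p_0}$ for every $p_0<p_*$. Let $\epsilon>0$. Choose $g\in\cA$ and $m$ such that $I(g)=1$ and $h=\Pi_mg^2$ satisfies $(1-\epsilon)K\leq\|h\|^2\leq K$. Take $b=p_*-1$ in Lemma \ref{lmm_low}, so that $b\theta=2/K$. For large $T$ and every $p>1$,
\begin{align}\label{eq_test}
\bE[Z\we(f_T)]\geq2e^{(1-3\epsilon)T},\qquad
\|\we(f_T)\|_{p'}\leq\exp\Big(\frac{p_*-1}{p-1}\,T\Big).
\end{align}
Fix $\delta\in(0,1)$, and set $z\coloneqq\exp\big((1-\delta)p_*'T\big)$.

\smallskip\noindent\textbf{The values below $z$.}
Let $1<p_0<p_*<p_+$. We have $\bE[Z^{p_+};Z\leq z]\leq Cz^{p_+-p_0}$. By H\"older's inequality and \eqref{eq_test},
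\[
\bE[Z\we(f_T);Z\leq z]\leq Ce^{\sigma T},\qquad
\sigma\coloneqq(1-\delta)p_*'\,\frac{p_+-p_0}{p_+}+\frac{p_*-1}{p_+-1}.
\]
As $p_0\uparrow p_*$, the exponent $\sigma$ tends to
\[
1+(p_+-p_*)\Big(\frac{(1-\delta)p_*'}{p_+}-\frac1{p_+-1}\Big).
\]
The last bracket tends to $-\delta/(p_*-1)$ as $p_+\downarrow p_*$. So we can choose $p_+$ and $p_0$, independently of $\epsilon$, such that $\sigma<1$. For all small $\epsilon$ and large $T$, it follows that
\begin{align}\label{eq_above}
\bE[Z\we(f_T);Z>z]\geq e^{(1-3\epsilon)T}.
\end{align}

\smallskip\noindent\textbf{The values above $z$.}
Let $1<p_-<p_1<p_*$. By H\"older's inequality and \eqref{eq_test}, the left-hand side of \eqref{eq_above} is at most
\[
\|Z\|_{p_1}\,\bP(Z>z)^{\frac1{p_-}-\frac1{p_1}}\exp\Big(\frac{p_*-1}{p_--1}\,T\Big).
\]
Hence
\[
\liminf_{T\to\infty}\frac1T\log\bP(Z>z)\geq-\Big(3\epsilon+\frac{p_*-p_-}{p_--1}\Big)\frac{p_-p_1}{p_1-p_-}.
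\]
The left-hand side does not depend on $\epsilon$, $p_1$ or $p_-$. We let $\epsilon\downarrow0$, then $p_1\uparrow p_*$, and then $p_-\uparrow p_*$. The right-hand side tends to $-p_*p_*'$. Since $\log z=(1-\delta)p_*'T$, the lower limit in the lemma is at least $-p_*/(1-\delta)$. Finally, let $\delta\downarrow0$.
\end{proof}

\section{Another look from the large deviation viewpoint}\label{sec_ldp}

In the subcritical regime, the $p$-th moment is produced by the event that $\log u(t,x)$ is close to $\Lambda'(p)t^\chi$. Moments of order $p\geq2$ therefore describe only the levels above $\Lambda'(2)t^\chi$. Theorem \ref{thm_sub} gives all the remaining positive levels.

\begin{theorem}\label{thm_ldp}
Assume \eqref{hyp} with $\alpha<2$. For every $x\in\bR^d$ and every $y>0$,
\[
\lim_{t\to\infty}t^{-\chi}\log\bP\big(\log u(t,x)\geq yt^\chi\big)=-\Lambda^*(y),\qquad
\Lambda^*(y)\coloneqq\sup_{p>1}\{py-\Lambda(p)\}.
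\]
\end{theorem}

\begin{proof}
The upper bound is Markov's inequality. For the lower bound we use the tilting argument of G\"artner and Ellis. Since $0<\cE(1)<\infty$ and $2/(2-\alpha)>1$, the derivative $\Lambda'$ is an increasing bijection from $(1,\infty)$ onto $(0,\infty)$. Given $y_1>y$, choose $p>1$ with $\Lambda'(p)=y_1$.

Consider the probability measure with density $u(t,x)^p/\bE[u(t,x)^p]$. By Theorem \ref{thm_sub} at orders close to $p$, and by Markov's inequality, $t^{-\chi}\log u(t,x)$ converges to $y_1$ in probability under this measure. For $0<\epsilon<y_1-y$ and large $t$, we deduce
\[
\bP\big(\log u(t,x)\geq yt^\chi\big)\geq\tfrac12\,\bE[u(t,x)^p]\,e^{-p(y_1+\epsilon)t^\chi}.
\]
The lower limit is thus at least $\Lambda(p)-py_1=-\Lambda^*(y_1)$. We let $y_1\downarrow y$, and use that the finite convex function $\Lambda^*$ is continuous.
\end{proof}

\begin{thebibliography}{99}

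\bibitem{BCCK} F.~Baudoin, H.~Chen, L.~Chen and S.~Kj{\ae}rsgaard.
Intermittency for the parabolic Anderson model on spaces with sub-Gaussian heat kernel estimates.
arXiv:2610.20421, 2026.

\bibitem{Ch17} X.~Chen.
Moment asymptotics for parabolic Anderson equation with fractional time-space noise: in Skorokhod regime.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{Ch19} X.~Chen.
Parabolic Anderson model with rough or critical Gaussian noise.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019).

\bibitem{CDOT} X.~Chen, A.~Deya, C.~Ouyang and S.~Tindel.
Moment estimates for some renormalized parabolic Anderson models.
\emph{Ann. Probab.} 49 (2021). arXiv:2003.14367.

\bibitem{CHSS} X.~Chen, Y.~Hu, J.~Song and X.~Song.
Temporal asymptotics for fractional parabolic Anderson model.
\emph{Electron. J. Probab.} 23 (2018).

\bibitem{CHSX} X.~Chen, Y.~Hu, J.~Song and F.~Xing.
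Exponential asymptotics for time-space Hamiltonians.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).

\bibitem{DT} S.~Das and L.-C.~Tsai.
Fractional moments of the stochastic heat equation.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

\bibitem{Hu} Y.~Hu.
Chaos expansion of heat equations with white noise potentials.
\emph{Potential Anal.} 16 (2002).

\bibitem{HLN} J.~Huang, K.~L\^e and D.~Nualart.
Large time asymptotics for the parabolic Anderson model driven by space and time correlated noise.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017).

\bibitem{Ja} S.~Janson.
\emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{Le} K.~L\^e.
A remark on a result of Xia Chen.
\emph{Statist. Probab. Lett.} 118 (2016).

\bibitem{Led} M.~Ledoux.
\emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{MMV} J.~M\'emin, Y.~Mishura and E.~Valkeila.
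Inequalities for the moments of Wiener integrals with respect to a fractional Brownian motion.
\emph{Statist. Probab. Lett.} 51 (2001).

\bibitem{QRV} J.~Quastel, A.~Ram\'irez and B.~Vir\'ag.
KPZ fluctuations in the planar stochastic heat equation.
arXiv:2210.13607.

\bibitem{Vi} R.~A.~Vitale.
The Wills functional and Gaussian processes.
\emph{Ann. Probab.} 24 (1996).

\bibitem{XZ} P.~Xia and J.~Zheng.
Discrete Feynman-Kac approximation for parabolic Anderson model using random walks.
arXiv preprint, December 2025.

\end{thebibliography}

\end{document}
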